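# A short uniform proof of Dolce's theorem on covariants in exterior algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be an indecomposable symmetric pair such that $(\bigwedge\mathfrak p^*)^{\mathfrak k}$ is an exterior algebra on $r=\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$ generators. Dolce proved that $(\bigwedge\mathfrak p^*\otimes\mathfrak g)^{\mathfrak k}$ is free of rank $4r$ over the subalgebra generated by the first $r-1$ generators. His proof goes through the classification, uses a computer for $(\mathfrak e_6,\mathfrak f_4)$, and quotes a theorem of De Concini, Papi and Procesi when $\mathfrak g$ is not simple. We give one short argument for all cases, including the quoted theorem, with one formula for a basis.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra. Let $\sigma\neq1$ be an indecomposable involution, meaning that $0$ and $\mathfrak g$ are the only $\sigma$-stable ideals, and let $\mathfrak k$ and $\mathfrak p$ be its $+1$ and $-1$ eigenspaces. The Killing form $(\,,)$ of $\mathfrak g$ identifies $\mathfrak k$ and $\mathfrak p$ with their duals. Put
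$$\Lambda=\textstyle\bigwedge\mathfrak p,\qquad A=\Lambda^{\mathfrak k},\qquad B=(\Lambda\otimes\mathfrak g)^{\mathfrak k}=B_{\mathfrak k}\oplus B_{\mathfrak p},$$
where $B_{\mathfrak k}=(\Lambda\otimes\mathfrak k)^{\mathfrak k}$ and $B_{\mathfrak p}=(\Lambda\otimes\mathfrak p)^{\mathfrak k}$.

**Theorem** (Dolce [D]). *Suppose that $A=\bigwedge(x_1,\dots,x_r)$, where $r=\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$ and the $x_i$ are homogeneous of degrees $d_1\le\dots\le d_r$. Then $B$ is a free module of rank $4r$ over $A'=\bigwedge(x_1,\dots,x_{r-1})$. More precisely, with $i=1,\dots,r$:*

- *$B_{\mathfrak k}$ is free of rank $2r$, with a basis in degrees $d_i-2$ and $d_r-d_i+2$;*
- *$B_{\mathfrak p}$ is free of rank $2r$, with a basis in degrees $d_i-1$ and $d_r-d_i+1$.*

### Previous work

Dolce's proof is the only proof of the full theorem that I know. It uses the classification to reduce to five cases.

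- The pair $(\mathfrak k\oplus\mathfrak k,\mathfrak k)$ is the main theorem of De Concini, Papi and Procesi [DPP]. They use Chevalley's transgression theorem, results of Kostant [K3], and the eigenvectors of a Coxeter element, with an additional argument in type $D_{2n}$.
- The pairs $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$ and $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$ are treated with plethysm formulas, counts of Young diagrams, the invariant theory of matrices and the Amitsur–Levitzki theorem.
- The pair $(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$ is treated by classical invariant theory.
- The pair $(\mathfrak e_6,\mathfrak f_4)$ is treated with [DPP] and multiplicity tables computed by the program LiE.

Reiner and Shepler [RS] gave a case-free proof of an analogue for reflection groups. De Concini and Papi [DP] constructed an isomorphism relating that analogue to the first case above, but their construction uses [DPP].

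### What is new

The new contribution is the proof. It has no case distinctions, and it uses no classification, computer calculation, transgression theorem or result of [D] or [DPP]. Apart from textbook Lie theory, its only input is Kostant's 1963 description of *polynomial* covariants, stated as (K1) and (K2) below. It produces the basis (7), given by the same formula for every pair.

Several ideas have earlier sources.

- The plan of combining a dimension count with an $A$-valued pairing comes from [DPP].
- The use of the spin module in Lemma 1 goes back to Kostant [K3] and Panyushev [P1]. For the Clifford algebra structure of the invariants, see also [B] and [CGKP]. Here a short averaging argument supplies what we need.
- Lemma 2 adapts Kostant's cyclic element, and his way of making it normal [K1], to symmetric pairs. For the adjoint representation, the nondegeneracy in that lemma is due to Panyushev [P2, §5]; see also [Di].

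## 2. Notation and classical facts

We assume the hypothesis of the theorem throughout, so $\dim A=2^r$. Since $A$ contains $1$ and the top exterior power of $\mathfrak p$, we have $r\ge1$.

### The pair

Choose a $\sigma$-stable compact real form of $\mathfrak g$, with conjugation $u\mapsto\bar u$, and put $u^*=-\bar u$. Then $[u,v]^*=[v^*,u^*]$, and $(u,v^*)$ is a positive definite Hermitian form for which $\operatorname{ad}u^*$ is the adjoint of $\operatorname{ad}u$.

Let $\mathfrak t$ be a $*$-stable Cartan subalgebra of $\mathfrak k$. Its centralizer in $\mathfrak g$ is a Cartan subalgebra of $\mathfrak g$ [Kn, Proposition 6.60]. Hence the zero weight space $\mathfrak a=\mathfrak p^{\mathfrak t}$ has dimension $r$ and consists of semisimple elements.

We recall why *$\mathfrak p$ is a faithful irreducible $\mathfrak k$-module and $\mathfrak k$ is semisimple.* Let $E\subset\mathfrak p$ be an irreducible submodule containing some $0\ne a\in\mathfrak a$, and let $E^\perp$ be its orthogonal in $\mathfrak p$. Invariance of the form gives $[E,E^\perp]=0$. If $E\subset E^\perp$, then $(\operatorname{ad}a)^3=0$, which is impossible. So $\mathfrak p=E\oplus E^\perp$ and $E+[E,E]$ is a $\sigma$-stable ideal, whence $E=\mathfrak p$. The kernel of the action of $\mathfrak k$ on $\mathfrak p$ is also a $\sigma$-stable ideal, so it is zero. The centre of $\mathfrak k$ acts on $\mathfrak p$ by scalars and kills $\mathfrak a$, so it is zero too.

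### The principal nilpotent

Let $\alpha_i$ be the simple roots of $\mathfrak k$, and let $\theta=\sum n_i\alpha_i$ be the highest weight of $\mathfrak p$. The $n_i$ are positive integers, because $\mathfrak p$ is faithful and has the weight $0$. Choose simple root vectors $e_i\in\mathfrak k$ and a lowest weight vector $y\in\mathfrak p$, of weight $-\theta$, such that
$$(e_i,e_i^*)=n_i,\qquad (y,y^*)=1.$$
Put $e=\sum e_i$, and let $\mathfrak k^e$ be its centralizer in $\mathfrak k$.

Grade $\mathfrak g=\bigoplus_j\mathfrak g_j$ by the height of weights, with $\mathfrak g_j=\mathfrak k_j\oplus\mathfrak p_j$, and put $H=\sum n_i$. Then $\mathfrak p_H=\mathbb Cy^*$ and $\mathfrak p_j=0$ for $j>H$. The element $e$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak k$ whose semisimple element $h$ acts on $\mathfrak g_j$ by $2j$. Hence $\operatorname{ad}e$ is injective on $\mathfrak g_j$ for $j<0$, and $\mathfrak k_j=[\mathfrak k_{j-1},e]$ for $j>0$.

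### Polynomial covariants

Let $J=S(\mathfrak k)^{\mathfrak k}$ be the algebra of invariant polynomials on $\mathfrak k$. Since $e$ is nilpotent, $\psi(e)=\psi(0)$ for $\psi\in J$.

A *covariant* will mean an equivariant polynomial map $f:\mathfrak k\to\mathfrak p$, that is, an element of $(S(\mathfrak k)\otimes\mathfrak p)^{\mathfrak k}$. Write $\partial_z$ for the derivative in the direction $z$. Equivariance gives
$$(\partial_{[w,e]}f)(e)=[w,f(e)]\qquad(w\in\mathfrak k).\tag{1}$$
In particular $[\mathfrak k^e,f(e)]=0$. Taking $w=h/2$ shows that $f(e)\in\mathfrak p_m$ if $f$ is homogeneous of degree $m$. Likewise $\nabla\psi(e)\in\mathfrak k_m$ if $\psi\in J$ is homogeneous of degree $m+1$.

We use two classical results of Kostant [K2].

> **(K1)** The covariants form a free graded $J$-module of rank $\dim\mathfrak p^{\mathfrak t}=r$. If $f_1,\dots,f_r$ is a homogeneous basis, then $f_1(e),\dots,f_r(e)$ are linearly independent.
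>
> **(K2)** $\mathfrak k^e=\{\nabla\psi(e):\psi\in J\}$.

These have nothing to do with symmetric pairs: (K1) holds with any finite-dimensional $\mathfrak k$-module in place of $\mathfrak p$. Its second sentence expresses that the invariants without constant term generate the ideal of the orbit of $e$.

Fix such a basis, with degrees $m_1\le\dots\le m_r$. We have $1\le m_i\le H$, since $\mathfrak p^{\mathfrak k}=0$ and $f_i(e)\neq0$. The $f_i(e)$ are independent highest weight vectors for $\mathfrak{sl}_2$, of weights $2m_i$. Therefore
$$\sum_{i=1}^r(2m_i+1)\le N:=\dim\mathfrak p.\tag{2}$$

### From polynomials to forms

Fix orthonormal bases $(u_s)$ of $\mathfrak p$ and $(k_l)$ of $\mathfrak k$. On $\Lambda\otimes\mathfrak g$ define the $\Lambda$-valued pairing
$$\langle\omega\otimes u,\omega'\otimes u'\rangle=(u,u')\,\omega\wedge\omega'.$$
Put
$$X=\sum_s u_s\otimes u_s,\qquad F=\frac12\sum_{s,t}u_s\wedge u_t\otimes[u_s,u_t]=\sum_l F_l\otimes k_l.$$
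The coordinates $F_l\in\Lambda^2$ commute, so any polynomial map on $\mathfrak k$ can be evaluated at $F$. For a covariant $f$ put
$$\xi(f)=\langle f(F),X\rangle\in A.$$
The element $\xi_i=\xi(f_i)$ has degree $2m_i+1$.

## 3. Three lemmas

**Lemma 1.**

(a) $\dim B_{\mathfrak p}\le r2^r$.

(b) $\psi(F)=\psi(0)$ for all $\psi\in J$.

(c) $\xi_1\cdots\xi_r\ne0$.

*Proof.* Let $C$ be the Clifford algebra of $\mathfrak p$, with relations $uv+vu=-(u,v)$. It is filtered, with $\operatorname{gr}C=\Lambda$. The usual map $\nu(k)=\frac12\sum_su_s[k,u_s]$ satisfies $[\nu(k),u]=[k,u]$ and extends to an algebra homomorphism $\nu:U(\mathfrak k)\to C$. The symbol of $\nu(k_l)$ is $F_l$, so on symbols $\nu$ is evaluation at $F$.

Write $\mathfrak p=\mathfrak p^-\oplus\mathfrak a\oplus\mathfrak p^+$ according to the signs of the weights on a generic dominant element of $\mathfrak t$. Consider the spin module
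$$M=C/C\mathfrak p^+\cong\textstyle\bigwedge\mathfrak p^-\otimes C(\mathfrak a).$$
It is a faithful $C$-module, because it is $\mathbb Z/2$-graded and $C$ is simple as a $\mathbb Z/2$-graded algebra. As $\mathfrak k$-modules, $M$ and $\Lambda$ have characters $2^r\chi$ and $2^r\chi^2$, where $\chi=\prod_\mu(q^{\mu/2}+q^{-\mu/2})$ and $\mu$ runs over the weights of $\mathfrak p^+$ with multiplicity. So $\operatorname{End}M\cong\Lambda^{\oplus2^r}$, and
$$\dim\operatorname{End}_{\mathfrak k}M=2^r\dim A=4^r.$$
The top weight space $M_0=C(\mathfrak a)$ of $M$ has dimension $2^r$. It generates $2^r$ copies of an irreducible module $V$, and these already account for all $4^r$ dimensions. Hence
$$M=V\otimes M_0,\qquad\Lambda\cong(V\otimes V^*)^{\oplus2^r},$$
where $\mathfrak k$ acts on $M$ through the first factor.

(a) The module $V\otimes V^*$ is generated by a single vector of weight zero, the tensor product of a highest and a lowest weight vector. Thus $\dim\operatorname{Hom}_{\mathfrak k}(V\otimes V^*,\mathfrak p)\le\dim\mathfrak a=r$.

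(b) The centre $Z(\mathfrak k)$ of $U(\mathfrak k)$ acts on $M$ by scalars, so $\nu(Z(\mathfrak k))=\mathbb C$. Every homogeneous $\psi\in J$ is the symbol of a central element. If its degree is positive, it follows that $\psi(F)=0$.

(c) Let $P\subset C^{\mathfrak k}$ be the image of $(U(\mathfrak k)\otimes\mathfrak p)^{\mathfrak k}$ under the equivariant map $b\otimes u\mapsto\nu(b)u$. By (K1) and induction on the filtration, invariant lifts of $f_1,\dots,f_r$ generate $(U(\mathfrak k)\otimes\mathfrak p)^{\mathfrak k}$ over $Z(\mathfrak k)$. Since $\nu(Z(\mathfrak k))=\mathbb C$, their images $p_1,\dots,p_r$ span $P$. Here $p_i\in C_{\le2m_i+1}$ has symbol $\xi_i$.

Choose $b\in U(\mathfrak t)$ acting on $V$ as the projection $\mathrm{pr}$ onto the highest weight line. An element $a\in\mathfrak a$ preserves the weight spaces of $M$, so $\nu(b)a$ acts on $V\otimes M_0$ as $\mathrm{pr}\otimes a$. The invariant component of $\mathrm{pr}\in\operatorname{End}V$ is $(\dim V)^{-1}\mathrm{id}$. Taking the invariant component of $b\otimes a$, we see that $P$ contains an element $\gamma(a)$ acting on $M$ as $\mathrm{id}\otimes a$.

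By faithfulness, $\gamma$ extends to an embedding of algebras $C(\mathfrak a)\to C^{\mathfrak k}$. It is onto because both sides have dimension $2^r$. Also $P=\gamma(\mathfrak a)$, because $\dim P\le r$. So the $p_i$ form a basis of $\gamma(\mathfrak a)$, and the products $p_{i_1}\cdots p_{i_n}$ with $i_1<\dots<i_n$ span $C^{\mathfrak k}$.

If $\xi_1\cdots\xi_r$ were zero, all these products would lie in $C_{\le N-1}$, by (2). This is impossible, since $\operatorname{gr}C^{\mathfrak k}=A$ contains $\Lambda^N$. ∎

**Lemma 2.** *There are homogeneous $\psi_1,\dots,\psi_r\in J$, with $\deg\psi_i=H+2-m_i$, such that the covariants $g_{ij}=\sum_l(\partial_{k_l}\psi_i)(\partial_{k_l}f_j)$ satisfy*
$$(g_{ij}(e),y)=\delta_{ij}.$$

*Proof.* Put $c=e+y$, and identify $\mathfrak t$ with its dual. A vector $u$ of weight $\mu$ in $\mathfrak k$ or $\mathfrak p$ satisfies $[u,u^*]=(u,u^*)\mu$. The brackets $[e,y^*]$, $[y,e^*]$ and $[e_i,e_j^*]$ for $i\ne j$ vanish. Therefore
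$$[c,c^*]=\sum n_i\alpha_i-\theta=0.$$
Thus $\operatorname{ad}c$ is a normal operator and has the same kernel as $\operatorname{ad}c^*$. It follows that *the centralizer of $c$ in $\mathfrak g$ is $*$-stable.*

Let $f\neq0$ be a linear combination of the $f_j$ of a given degree $m$. Put $v=f(e)$, a nonzero element of $\mathfrak p_m$. Since $[\mathfrak k^e,v]=0$, the element $[v,y]\in\mathfrak k_{m-H}$ is orthogonal to $\mathfrak k^e$, so it lies in $[e,\mathfrak k]$. Write
$$[v,y]=[e,v'],\qquad v'\in\mathfrak k_{m-H-1}.$$
We have $[e,v]=0$. We also have $[y,v']=0$, because $v'$ has negative degree and $y$ is a lowest weight vector. Hence $c$ commutes with $v+v'$, and therefore with $v^*+z$, where $z=(v')^*\in\mathfrak k_{H+1-m}$. The components of $[c,v^*+z]=0$ in $\mathfrak k$ and $\mathfrak p$ are
$$[e,z]+[y,v^*]=0,\qquad[e,v^*]+[y,z]=0.$$
In the first equation the two terms have different degrees, so $z\in\mathfrak k^e$. In the second, $[e,v^*]\ne0$ because $v^*$ has degree $-m<0$, so $z\ne0$.

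Write $z=[w,e]$ with $w\in\mathfrak k_{H-m}$. By (1),
$$\big((\partial_zf)(e),y\big)=([w,v],y)=(w,[e,v'])=(z,v')=(z,z^*)>0.\tag{3}$$

Now consider the bilinear pairing $(z,f)\mapsto((\partial_zf)(e),y)$. By (1), the space $\mathfrak k_{H+1-m}=[\mathfrak k_{H-m},e]$ pairs to zero with $f_j$ unless $m_j=m$. By (3), no nonzero combination of the $f_j$ of degree $m$ pairs to zero with all of $\mathfrak k^e\cap\mathfrak k_{H+1-m}$. So there are $z_i\in\mathfrak k^e\cap\mathfrak k_{H+1-m_i}$ with $((\partial_{z_i}f_j)(e),y)=\delta_{ij}$.

By (K2), $z_i=\nabla\psi_i(e)$ for a homogeneous $\psi_i\in J$ of degree $H+2-m_i$. Then $g_{ij}(e)=(\partial_{z_i}f_j)(e)$. ∎

The last lemma is the standard acyclicity of the relative Chevalley–Eilenberg complex with adjoint coefficients. Let $\varepsilon_s$ and $\iota_s$ denote multiplication and contraction by $u_s$ on $\Lambda$. Define operators on $B$ by
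$$D=\sum_s\varepsilon_s\otimes\operatorname{ad}u_s,\qquad D'=\sum_s\iota_s\otimes\operatorname{ad}u_s.$$
They have degrees $1$ and $-1$, and both interchange $B_{\mathfrak k}$ and $B_{\mathfrak p}$. Invariance of the Killing form gives
$$\langle D\eta,\zeta\rangle=\langle\eta,D\zeta\rangle\quad\text{for }\eta\text{ of odd degree}.\tag{4}$$

**Lemma 3.** *On $B$ we have $D^2=0$ and $DD'+D'D=1$. Consequently $\dim B_{\mathfrak k}=\dim B_{\mathfrak p}$.*

*Proof.* The element $k_l$ acts on $\Lambda$ by $L_l=-\sum_{s,t}(k_l,[u_s,u_t])\varepsilon_s\iota_t$. On $B$ we have $L_l\otimes1=-1\otimes\operatorname{ad}k_l$. Hence, on $B$,
$$D^2=\sum_lF_l\otimes\operatorname{ad}k_l=-\sum_lF_lL_l\otimes1.$$
This is zero, since the derivation $\sum_lF_lL_l$ kills $\mathfrak p$ by the Jacobi identity. Similarly,
$$DD'+D'D=\sum_s1\otimes(\operatorname{ad}u_s)^2-\sum_lL_l\otimes\operatorname{ad}k_l=1\otimes\Big(\sum_s(\operatorname{ad}u_s)^2+\sum_l(\operatorname{ad}k_l)^2\Big).$$
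The last factor is the Casimir operator of the Killing form on $\mathfrak g$, which is the identity. So $\ker D=\operatorname{im}D$, and both $B_{\mathfrak k}$ and $B_{\mathfrak p}$ have dimension $\dim DB_{\mathfrak k}+\dim DB_{\mathfrak p}$. ∎

## 4. Proof of the theorem

**The algebra $A'$.** Write a covariant as $g=\sum\phi_jf_j$ with $\phi_j\in J$. Since $\phi_j(e)=\phi_j(0)=\phi_j(F)$ by Lemma 1(b), we have
$$g(e)=\sum_j\phi_j(0)f_j(e),\qquad\xi(g)=\sum_j\phi_j(0)\xi_j.\tag{5}$$
By Lemma 2 and (5), some $f_j(e)$ is not orthogonal to $y$, so $m_r=H$. Since $\mathfrak p_H=\mathbb Cy^*$, we get $(f_r(e),y)\ne0$, and $m_j<H$ for $j<r$.

The $\xi_i$ are odd and have nonzero product by Lemma 1(c). Their $2^r$ squarefree monomials are therefore independent, and $A=\bigwedge(\xi_1,\dots,\xi_r)$. Comparing degrees of generators gives $d_i=2m_i+1$, so $d_j<d_r$ for $j<r$. Thus $A'$ is the subalgebra generated by all elements of $A$ of degree less than $d_r$, and
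$$A'=\textstyle\bigwedge(\xi_1,\dots,\xi_{r-1}).$$
Put $\pi=\xi_1\cdots\xi_{r-1}$ and $\Omega=\pi\xi_r/(f_r(e),y)\ne0$. Then (5) gives
$$\pi\,\xi(g)=(g(e),y)\,\Omega\quad\text{for every covariant }g.\tag{6}$$

**The basis.** We show that the following $4r$ elements, where $1\le i\le r$, form an $A'$-basis of $B$:
$$Y_i=(\nabla\psi_i)(F),\qquad Z_i=\sum_l\big\langle(\partial_{k_l}f_i)(F),X\big\rangle\otimes k_l,\qquad D'Y_i,\qquad DZ_i.\tag{7}$$
The elements $Y_i$ and $Z_i$ lie in $B_{\mathfrak k}$ and have degrees $d_r-d_i+2$ and $d_i-2$. The elements $D'Y_i$ and $DZ_i$ lie in $B_{\mathfrak p}$ and have degrees $d_r-d_i+1$ and $d_i-1$.

By Lemma 1(b), $\psi_i(F)=0$. Apply $\iota_s$ and use $\iota_sF=\sum_tu_t\otimes[u_s,u_t]$:
$$0=\langle\iota_sF,Y_i\rangle=\langle1\otimes u_s,DY_i\rangle\quad\text{for all }s.$$
So $DY_i=0$, and $DD'Y_i=Y_i$ by Lemma 3.

By definition, $\langle Y_i,Z_j\rangle=\xi(g_{ij})$. Now (4), (6) and Lemma 2 give
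$$\pi\langle D'Y_i,DZ_j\rangle=\pi\langle Y_i,Z_j\rangle=\delta_{ij}\,\Omega.$$
Hence each of the four families $(\pi Y_i)$, $(\pi Z_i)$, $(\pi D'Y_i)$, $(\pi DZ_i)$ is linearly independent over $\mathbb C$. These families lie in four different direct summands of $B$, namely the even and odd parts of $B_{\mathfrak k}$ and $B_{\mathfrak p}$. So all $4r$ of these elements are linearly independent.

Suppose that the elements (7) satisfied a nontrivial relation over $A'$. Choose a shortest monomial in $\xi_1,\dots,\xi_{r-1}$ occurring in its coefficients, and multiply the relation by the complementary monomial. The result is a nontrivial $\mathbb C$-linear relation among the elements just shown to be independent, a contradiction.

Thus (7) is a basis of a free $A'$-submodule of $B$, of dimension $4r\cdot2^{r-1}$. By Lemmas 3 and 1(a),
$$\dim B=2\dim B_{\mathfrak p}\le4r\cdot2^{r-1}.$$
The submodule is therefore all of $B$. ∎

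**Example.** For $(\mathfrak e_6,\mathfrak f_4)$ we have $(d_1,d_2)=(9,17)$. The basis (7) has degrees $2,7,10,15$ in $B_{\mathfrak k}$ and $1,8,9,16$ in $B_{\mathfrak p}$, in agreement with the computer-assisted result in [D].
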